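# The Kleitman–West problem: asymptotics for all uniformities and the exact answer for almost all sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_r(n,m)$ be the maximum number of edges spanned by $m$ vertices of the Johnson graph $J(n,r)$. Zeng recently determined $M_r(n,m)$ up to a factor $1+o(1)$ for fixed $r$. We determine it up to a factor $1+o(1)$ uniformly in both $r$ and $m$. For fixed $r$ we reduce the relative error to $O(1/n)$. We also find the exact value and all extremal families for all but an $O(n^{-1/3})$ proportion of the sizes $m$. For $r\ge3$ our exact formula fails on a proportion of this order.

## 1. Introduction

The vertices of $J(n,r)$ are the $N=\binom nr$ subsets of $[n]$ of size $r$. Two are adjacent if they share $r-1$ elements. For a family $\mathcal F$ of $m$ vertices, let $A(\mathcal F)$ be the number of edges inside $\mathcal F$. The number of edges leaving it is
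$$\partial\mathcal F=r(n-r)m-2A(\mathcal F).$$
The Kleitman–West problem asks for $M_r(n,m)=\max A(\mathcal F)$, or equivalently $b_r(n,m)=\min\partial\mathcal F$, and for the extremal families.

### Previous results

- Ahlswede and Katona [4] solved the case $r=2$. Ábrego, Fernández-Merchant, Neubauer and Watkins [1] listed all extremal graphs.
- Ahlswede and Cai [2] disproved a recursive solution conjectured by Kleitman. For $r=3$ they solved the continuous version of the problem and some special discrete cases [3]. Harper [6, 7] studied the continuous version in general.
- Das, Gan and Sudakov [5] solved the problem for fixed $r$, $m=O(n)$ and large $n$.
- Zeng [10] proved that, for **fixed** $r$, $M_r(n,m)=(1+o(1))P_r(n,m)$ uniformly in $m$, where $P_r$ is explicit. No rate is stated. The same paper determines $M_r(n,m)$ up to an additive error $O_r(n^r)$.
- For growing $r$, Kirshner and Samorodnitsky [8] and Rashtchian and Raynaud [9] gave bounds that lose a constant factor. The bound in [9] is sharp up to a factor $2+o(1)$ at the sizes $\binom{n-t}{r-t}$ when $r=o(n)$.

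### The construction

Let $\mathcal S_k$ be the family of $r$-sets meeting $[k]$. For $m\le N/2$, write uniquely
$$m=|\mathcal S_k|+t,\qquad 0\le t<\binom{n-k-1}{r-1}.\tag{1}$$
Let $\mathcal K_r(n,m)$ consist of $\mathcal S_k$ and the sets $\{k+1\}\cup E$, where $E$ runs over a copy of $\mathcal K_{r-1}(n-k-1,t)$ on $\{k+2,\dots,n\}$. For $m>N/2$, let $\mathcal K_r(n,m)$ be the complement of $\mathcal K_r(n,N-m)$. When $r=1$ we have $t=0$ and the recursion stops.

By (5) below, the boundary $B_r(n,m)=B_r(n,N-m)$ of this family satisfies
$$B_r(n,m)=rk\binom{n-k}r+\bigl(n-r-(r+1)k\bigr)t+B_{r-1}(n-k-1,t),\qquad B_0=0.$$
The family spans
$$K_r(n,m)=\tfrac12\bigl(r(n-r)m-B_r(n,m)\bigr)$$
edges, so $K_r\le M_r$.

Let $(n_j,m_j)$ be the parameters with which the recursion calls $\mathcal K_j$, starting from $(n_r,m_r)=(n,m)$. Put
$$p_j=m_j\Big/\binom{n_j}j,\qquad N_e=\binom{n-r+e}{e},\qquad \Delta(p)=\operatorname{dist}\bigl(p,\{0,\tfrac12,1\}\bigr).$$
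Thus $N_e$ is the number of $r$-sets containing $[r-e]$. If $r\le n/2$, then $N_{j-1}\le N_j/2$ for $j\le r$, and so
$$K_r(n,m)=K_e(n-r+e,m)\qquad(m\le N_e,\ 1\le e\le r).\tag{2}$$

### New results

The first theorem removes the assumption that $r$ is fixed. Since $J(n,r)\cong J(n,n-r)$, it covers all Johnson graphs.

**Theorem 1.**
$$\lim_{n\to\infty}\ \max_{1\le r\le n/2}\ \max_{2\le m\le\binom nr}\frac{M_r(n,m)}{K_r(n,m)}=1.$$

For fixed $r$ we obtain much more.

**Theorem 2.** For every $r\ge2$ there are $C,c>0$ such that the following hold for large $n$.

**(a)** For every $m$ we have $0\le M_r(n,m)-K_r(n,m)\le Cm$ and $M_r(n,m)=(1+O_r(1/n))K_r(n,m)$. If $|m/N-\frac12|\ge C/n$, the difference is also at most $Cn^{r-1}$.

**(b)** Call $m$ *regular* if, for some $2\le e\le r$,
$$\min(m,N-m)<N_e,\qquad \Delta(p_e)\ge C/n,\qquad \Delta(p_j)\ge Cn^{-1/3}\quad(2\le j<e).$$
For regular $m$,
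$$M_r(n,m)=K_r(n,m).$$
Up to isomorphism, the extremal families are exactly those obtained from the construction by using any extremal graph in place of $\mathcal K_2(n_2,m_2)$. These graphs are listed in [1]. For each $2\le e\le r$, all but an $O_r(n^{-1/3})$ proportion of the integers $m\le N_e$ are regular.

**(c)** If $r\ge3$, then $M_r(n,m)-K_r(n,m)\ge cn^{r-1}$ for at least $cn^{-1/3}N$ integers $m\le N/3$.

By (c), the bound $Cn^{r-1}$ in (a) has the right order, and so does the exceptional proportion in (b) for $e=r$. We do not determine $M_r(n,m)$ exactly for all irregular $m$. These include the sizes within a certain constant factor of $n^e$, for $e<r$.

The proofs start from a sharp inequality valid for all parameters, in the style of Lovász's form of the Kruskal–Katona theorem.

**Theorem 3.** Let $1\le r\le n$, and define the real number $x\in[r-1,n]$ by $\binom xr=\max(m,N-m)$. Then
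$$b_r(n,m)\ge\beta_r(n,m):=r(n-x)\binom xr .$$
Equality holds whenever $x$ is an integer.

**Conventions.** In Sections 2–6, asymptotic statements are for fixed uniformity and large $n$. The positive constants $c,C,\delta$ and all implied constants depend only on the uniformity. We write $u_+=\max(u,0)$.

## 2. Preliminaries

### Shifting and the spectral bound

For $i<j$, let $U$ be the family of $(r-1)$-sets $E$ avoiding $i,j$ with $E\cup\{i\}\in\mathcal F$. Define $V$ likewise with $j$. The $(i,j)$-shift replaces $(U,V)$ by $(U\cup V,U\cap V)$. It preserves $|\mathcal F|$ and $D_{ij}(\mathcal F):=U\triangle V$. It increases $A(\mathcal F)$ by exactly the number of edges between $U\setminus V$ and $V\setminus U$.

Repeated shifts therefore turn any extremal family into a *shifted* extremal family, that is, one closed under replacing an element by a smaller one. A nonempty shifted family is connected, and the degrees of the points $1,\dots,n$ in it are nonincreasing. Its complement is shifted for the reversed order. Counting each edge from its upper end gives the formula of [2, 6]:
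$$A(\mathcal F)=\sum_{F\in\mathcal F}w(F),\qquad w(F)=\sum_{i\in F}i-\binom{r+1}2\qquad(\mathcal F\text{ shifted}).\tag{3}$$

In a graph on $P$ vertices with Laplacian gap $\lambda$, every set $U$ satisfies
$$\partial U\ge\lambda|U|(1-|U|/P).\tag{4}$$
The gap of $J(n,r)$ is $n$. The gap of a Cartesian product is the smaller of the two gaps.

### Strict subadditivity

**Lemma 4.** Let $1\le r<n$, and extend $b=b_r(n,\cdot)$ to an even $N$-periodic function on $\mathbb Z$. Then
$$b(u+v)\le b(u)+b(v)-\frac{2b(u)b(v)}{r(n-r)N}.$$
In particular, $M_r(n,\cdot)$ is superadditive.

*Proof.* By periodicity and evenness, assume $u,v\ge0$ and $u+v\le N$. Take extremal families $U,V$ of sizes $u,v$. We use the standard identity
$$\partial(U\cup V)+\partial(U\cap V)=\partial U+\partial V-2\,|E(U\setminus V,V\setminus U)|.$$

First we prove $b(u+v)\le b(u)+b(v)$ by induction on $v$. If $v>0$, move $V$ by an automorphism so that $V\not\subseteq U$. Then $|U\cap V|<v$, so
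$$b(u+v)\le b(|U\cup V|)+b(|U\cap V|)\le b(u)+b(v).$$

The first of these two inequalities now holds for every position of $V$. Move $V$ by a random automorphism. Since $J(n,r)$ is arc-transitive, the mean of $|E(U\setminus V,V\setminus U)|$ is $b(u)b(v)/(r(n-r)N)$. Averaging the identity proves the lemma. ∎

### Layers

The $i$th *layer* of $\mathcal F$ is $\mathcal L_i=\{F\setminus\{i\}:F\in\mathcal F,\ \min F=i\}$, viewed in $J(n-i,r-1)$.

Suppose that $\mathcal F$ is shifted, or that $\mathcal S_k\subseteq\mathcal F\subseteq\mathcal S_{k+1}$. A member with minimum $i$ then has $r(i-1)$ neighbours in $\mathcal F$ with smaller minimum. Hence $A(\mathcal F)=\sum_i(A(\mathcal L_i)+r(i-1)|\mathcal L_i|)$, which rearranges to
$$\partial\mathcal F=\sum_i\Bigl(\partial\mathcal L_i+\bigl(n+1-(r+1)i\bigr)|\mathcal L_i|\Bigr).\tag{5}$$

If $\mathcal F$ is shifted, the densities of its layers are nonincreasing. Indeed, $i+1$ has maximum degree in $\mathcal L_i$, and every member of $\mathcal L_{i+1}$ is a member of $\mathcal L_i$ avoiding $i+1$.

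Let $\Lambda$ be the piecewise linear function interpolating $\Lambda(|\mathcal S_k|)=\partial\mathcal S_k=rk\binom{n-k}r$. Its slopes are $n+1-(r+1)i$, so it is concave. For any $m$ written as in (1), equation (5) gives
$$b_r(n,m)\le\Lambda(m)+b_{r-1}(n-k-1,t).\tag{6}$$

### Smooth profiles

Define $f$ on $[0,N]$ by $f\bigl(\binom xr\bigr)=r(n-x)\binom xr$. Its derivative at $\binom xr$ is
$$r(n-x)-r\Big/\sum_{i=0}^{r-1}\frac1{x-i}.$$
This decreases in $x$ and is at least $-n$. So $f$ is concave, and $\beta_r(n,m)\le n\min(m,N-m)$.

Since $\Lambda$ interpolates $f(N-\cdot)$, we have $\Lambda(m)\le\beta_r(n,m)$ for $m\le N/2$. Thus $B_r(n,m)\le\sum_j\beta_j(n_j,m_j)$. As $\binom{n_j}j\le N_j$ and $\sum_{j=0}^{r-1}N_j=\binom n{r-1}$, for all $n,r,m$ we get
$$B_r(n,m)\le\beta_r(n,m)+\frac n2\binom n{r-1}.\tag{7}$$

For $e\ge1$, let $H_e$ be the even $1$-periodic function with
$$H_e(\xi)=e\bigl((1-\xi)-(1-\xi)^{1+1/e}\bigr)\qquad(0\le\xi\le\tfrac12).$$
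On this interval $H_e'(\xi)=(e+1)(1-\xi)^{1/e}-e$ is concave, decreasing and in $[0,1]$. So $H_e$ is $1$-Lipschitz and subadditive, and it is largest at $\frac12$. Taylor expansion and the bound $H_e'(\xi)\ge1-2\xi$ give
$$H_e(\xi)\le\xi-\frac{e+1}{2e}\xi^2-\frac{e^2-1}{6e^2}\xi^3\qquad(0\le\xi\le\tfrac12),\tag{8}$$
$$\xi(1-\xi)_+\le H_e(\xi)\le\xi\bigl(1-\tfrac14\min(1,\xi)\bigr)\qquad(\xi\ge0).\tag{9}$$

Put $\gamma_0=0$ and
$$\gamma_e(n,z)=\frac{n^{e+1}}{e!}H_e\Bigl(\frac{e!\,z}{n^e}\Bigr),\qquad \Phi_e(n,z)=enz-\gamma_e(n,z).$$
In the variable $z$, the function $\gamma_e$ is subadditive and $n$-Lipschitz, and $\Phi_e$ is superadditive. Changing $n$ by $O(1)$ changes either function by $O(|z|)$.

For $m\le N/2$, the number $x$ in Theorem 3 is $n(1-r!m/n^r)^{1/r}+O(1)$. So the $m$-derivatives of $\beta_r$, $\gamma_r$ and $\Lambda$ all equal $(r+1)x-rn+O(1)$. Integrating, and using symmetry when $m>N/2$, we obtain
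$$\beta_r(n,m)=\gamma_r(n,m)+O(m)\quad(m\le N),\qquad \Lambda(m)=\gamma_r(n,m)+O(m)\quad(m\le N/2).\tag{10}$$

## 3. The sharp inequality and stability

Following the idea of Zeng's continuous argument, we combine an average over links with the mean difference of the degrees. The next lemma is a variant of [10, Lemma 2.1]. We give a short proof that also yields the equality case.

For a random variable $Z\in[0,1]$ with mean $p$ and an independent copy $Z'$, put
$$Q(Z)=\mathbb E[\min(Z,Z')-ZZ']=p(1-p)-\tfrac12\mathbb E|Z-Z'|.$$

**Lemma 5.** Let $h$ be continuous on $[0,1]$ and positive on $(0,1)$, with $h(u)=h(1-u)$ and $h(0)=0$. Suppose that on $[\frac12,1)$ the quotient $h(u)/(1-u)$ is nondecreasing and $h(u)/\sqrt{u(1-u)}$ is nonincreasing. Let $q=\max(p,1-p)$, $a\in[\frac12,1)$ and $Q_0=q^2(1-a)/a$. If $Q=Q(Z)\ge Q_0$, then
$$\mathbb Eh(Z)\ge\sqrt{Q/Q_0}\cdot qh(a)/a.$$
If moreover both monotonicities are strict and $\mathbb Eh(Z)\le qh(a)/a$, then $Z$ or $1-Z$ is supported on $\{0,a\}$ and has mean $q$.

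*Proof.* Let $v_u=\mathbf 1_{[0,u]}-u\in L^2[0,1]$. Then $\langle v_u,v_{u'}\rangle=\min(u,u')-uu'$. Put $g(u)=\langle v_u,\mathbb Ev_Z\rangle$, so that $Q=\|\mathbb Ev_Z\|^2=\mathbb Eg(Z)$.

We have $g(u)\le u(1-p)$ and $g(u)\le(1-u)p$. Cauchy–Schwarz gives $g(u)\le\sqrt{Qu(1-u)}$. Hence
$$g(u)\le\sqrt{Q/Q_0}\,\phi(u),\qquad \phi(u)=\min\bigl\{qu,\ q(1-u),\ \sqrt{Q_0u(1-u)}\bigr\}.$$
The minimum is the third term on $[\frac12,a]$ and the second on $[a,1]$. So $\phi/h$ is largest at $a$ and $1-a$, where it equals $q(1-a)/h(a)$. Taking expectations proves the inequality.

In the equality case $Q=Q_0$, the variable $Z$ is supported on $\{0,1-a,a,1\}$, and $g=\phi$ on its support. Since $Q>0$, after reflecting we may assume that $a$ is an atom. Equality in Cauchy–Schwarz makes $\mathbb Ev_Z$ proportional to $v_a$, so $a$ is the only atom in $(0,1)$. Now $g(a)=q(1-a)$ reads $a\,\mathbb P(Z=a)=q$. As $\mathbb EZ\le q$, there is no atom at $1$. ∎

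**Proof of Theorem 3.** For integer $x$, the family $\binom{[x]}r$ or its complement attains the bound. We prove the inequality by induction on $r$. The cases $r=1$ and $m\in\{0,N\}$ are immediate.

Let $d=r-1$ and $N'=\binom{n-1}d$. Let $\mathcal F(i)=\{F\setminus\{i\}:i\in F\in\mathcal F\}$ be the link of $i$. Put $Z=|\mathcal F(i)|/N'$ for a uniformly random $i\in[n]$. Its mean is $m/N$, so $q=\binom xr/N$.

At least $\bigl||\mathcal F(i)|-|\mathcal F(j)|\bigr|$ boundary edges exchange $i$ and $j$. Also, each boundary edge appears in exactly $d$ links. Therefore
$$\partial\mathcal F\ge rnN\bigl(q(1-q)-Q(Z)\bigr),\qquad \partial\mathcal F=\frac1d\sum_i\partial\mathcal F(i)\ge rN\,\mathbb Eh(Z).\tag{11}$$
The last step is the induction hypothesis. Here $h$ is symmetric about $\frac12$, and $h(u)=u(n-1-y)$ when $u=\binom yd/N'\ge\frac12$.

To check the hypotheses of Lemma 5, put $\sigma_i=(n-1-y)/(y-i)$ and $\sigma=\sum_{i=0}^{d-1}\sigma_i$. Since $1/u=\prod(1+\sigma_i)$,
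$$1-u\le\ln(1/u)\le\sigma\le(1-u)/u\le2(1-u).$$
The logarithmic $y$-derivatives of the two quotients, multiplied by $n-1-y$, are $\frac{\sigma}{1-u}-1\ge0$ and $\frac{\sigma}{2(1-u)}-1\le0$, as required.

Take $a=\binom{x-1}d/N'=qn/x$. Then $h(a)=a(n-x)$ and $Q_0=q(1-q)-q(n-x)/n$. If $Q(Z)\le Q_0$, the first bound in (11) gives $\partial\mathcal F\ge rNq(n-x)$. Otherwise the second bound and Lemma 5 give the same conclusion. ∎

Together with (7) and (10), this shows that
$$b_r(n,m)\ \text{ and }\ B_r(n,m)\ \text{ both equal }\ \gamma_r(n,m)+O(n^r).\tag{12}$$

**Lemma 6.** Fix $r\ge2$. Every shifted extremal family, or its complement with the order reversed, is *star-like*. This means that its size $m$ is at most $(\frac12+o(1))N$ and that it differs from $\mathcal S_k$ in $o(N)$ sets, where $k$ is given by (1). The errors are uniform.

*Proof.* It suffices to consider a sequence along which $q$ and the law of $Z$ converge. Use the same letters for the limits. The case $q=1$ is trivial.

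Otherwise put $d=r-1$ and $a=q^{d/r}$. By (12), $\partial\mathcal F/(nN)\to rq(1-q^{1/r})$. Passing to the limit in (11) gives
$$Q(Z)\ge q^{1+1/r}-q^2=Q_0,\qquad \mathbb EH_d(Z)\le dq(1-q^{1/r})=qH_d(a)/a.$$
The computation in the last proof, with $\sigma=d(u^{-1/d}-1)$, shows that $H_d$ satisfies both monotonicity conditions strictly.

By Lemma 5, after complementing if necessary, $1-Z$ is supported on $\{0,a\}$ and has mean $q$. Thus $m/N\to1-q$, and the first $(1-q^{1/r}-o(1))n$ points have links of density $1-o(1)$. So the family contains all but $o(N)$ members of $\mathcal S_k$, which has size $m-o(N)$. ∎

## 4. Sparse families

For a shifted family $\mathcal F$ of size $m$, let $z_e$ be the number of members containing $[r-e]$. Write $M^{(e)}=M_e(n-r+e,\cdot)$, which is nondecreasing in $e$. A set not containing $[r-e]$ has at most $r$ neighbours that contain it. Hence
$$A(\mathcal F)\le M^{(e)}(z_e)+M^{(r)}(m-z_e)+r(m-z_e).\tag{13}$$

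**Lemma 7.** Let $\mathcal F$ be shifted, $1\le e\le r$ and $\zeta=z_e/n^{e-1}$. Then
$$2A(\mathcal F)\le\bigl((e-1)n+C\zeta\bigr)m-\frac n4\bigl(m-(C\zeta)^rn^{e-1}\bigr)_+.\tag{14}$$
Consequently, if $\delta$ is a small constant and $z_e\le\delta\min(m,n^e)$, then
$$2A(\mathcal F)\le\Phi_e(n,m)-\tfrac18nm\min(1,m/n^e).\tag{15}$$

*Proof.* Inequality (15) follows from (14) and (9). For (14) we may assume that $z_e/n^e$ is below a small constant, since otherwise (14) is trivial for large $C$.

Group the members by the set $P$ of their $r-e+1$ smallest elements, and let $\ell=\max P$. Deleting $P$ turns a group into a shifted family $\mathcal F_P$ in $J(n-\ell,e-1)$. Let $\theta>0$ be its density.

By shiftedness, $\mathcal F$ contains every $r$-subset of $[\ell]$ that contains $[r-e]$. So $\binom{\ell-r+e}e\le z_e$, and we may assume $\ell\le n/(8r+2)$. By (3) and (4), the sum of $2w(F)$ over the group is at most
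$$2r\ell|\mathcal F_P|+2A(\mathcal F_P)\le\bigl((e-1)n+2r\ell-(n-\ell)(1-\theta)\bigr)|\mathcal F_P|.$$

If $\theta\le\frac12$, the bracket is at most $(e-1)n-n/4$.

If $\theta>\frac12$, we use that $\mathcal F$ contains $[r-e]\cup\{i\}\cup E$ for all $r-e<i\le\ell$ and $E\in\mathcal F_P$. This gives $\ell=O(\zeta)$. For large $C$, the bracket is then at most $(e-1)n+C\zeta$, and such groups contain at most $(C\zeta)^rn^{e-1}$ members in total. Summing over the groups proves (14). ∎

**Proposition 8.** For $0\le e\le r$ and $0\le m\le N$,
$$\Phi_e(n,m)-C(m+n^e)\le2M_r(n,m)\le\Phi_e(n,m)+Cm(1+m/n^e).$$

*Proof.* The case $e=0$ is trivial, so let $e\ge1$.

For the lower bound write $m=kN_e+z$ with $0\le z<N_e$. Superadditivity and (12) give
$$2M_r(n,m)\ge2kM^{(e)}(N_e)+2M^{(e)}(z)\ge enm-\gamma_e(n,z)-O(m+n^e).$$
The number $N_e$ is within $O(n^{e-1})$ of the period $n^e/e!$ of $\gamma_e$. Hence $\gamma_e(n,z)=\gamma_e(n,m)+O(m)$.

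For the upper bound, induct on $m$ and take a shifted extremal family. By (15) we may assume $z=z_e>\delta\min(m,n^e)$. With $E(m)=m(1+m/n^e)$, we then have
$$E(m)-E(m-z)\ge z(1+m/n^e)\ge\max\{\delta m,E(z)\}.\tag{16}$$
By Theorem 3 and (10), $2M^{(e)}(z)\le\Phi_e(n,z)+O(z)$. Now (13), induction and superadditivity of $\Phi_e$ give
$$2M_r(n,m)\le\Phi_e(n,m)+CE(m-z)+O(m),$$
where the implied constant does not depend on $C$. By (16), the induction closes for large $C$. ∎

**Proposition 9.** Let $1\le e<r$.

(a) $M^{(r)}(m)\le M^{(e)}(m)+O(m)$ for all $m\le N_e$.

(b) If $Cn^{e-1}\le m\le N_e-Cn^{e-1}$, then all members of a shifted extremal family of size $m$ contain $[r-e]$.

*Proof.* Let $\mathcal F$ be shifted and extremal, with $m\ge1$. Then $z_j\ge z_0=1$ for all $j$.

*Claim 1. If $m\ge N_j/2$, then $z_j>\delta\min(m,n^j)$.*

This is trivial for $j=0$. For $j\ge1$, if it failed, (15) would contradict the lower bound in Proposition 8.

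*Claim 2. For every $C_1$ there is $C_2\ge1$ such that, if $j\ge1$ and $C_2n^{j-1}\le m\le N_j-C_2n^{j-1}$, then*
$$M^{(j)}(m)-M^{(j)}(z_j)-M^{(j)}(m-z_j)\ge C_1(m-z_j).$$

By Lemma 4 and (4), the left side is at least
$$cn(m-z_j)\,\frac{z_j(N_j-z_j)(N_j-m+z_j)}{N_j^3}.$$
If $m\ge N_j/2$, this suffices by Claim 1 and $N_j-z_j\ge C_2n^{j-1}$.

If $m<N_j/2$, it suffices unless $z_j\le C_3n^{j-1}$, where $C_3$ depends only on $C_1$ and $r$. In that event (14) gives
$$2A(\mathcal F)\le(j-1)nm-nm/4+O_{C_3}(m+n^j).$$
Proposition 8 with $e=j-1$ gives $2A(\mathcal F)\ge(j-1)nm-O(m+n^j)$. So $m=O_{C_3}(n^{j-1})$, which is impossible for large $C_2$. This proves Claim 2.

For (a), take $C_1=r$ and $C_*=rC_2/\delta$. We show $M^{(r)}(m)\le M^{(e)}(m)+C_*m$ by induction on $m$, for all $e$ with $m\le N_e$ at once.

If $m$ lies in the range of Claim 2 for some $j\le e$, apply (13) with $j$, the induction hypothesis and Claim 2. Otherwise $N_j/2\le m\le C_2n^j$ for some $0\le j\le e$. Claim 1 then gives $z_e\ge z_j\ge\delta m/C_2$. By (13), induction and superadditivity,
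$$M^{(r)}(m)\le M^{(e)}(m)+(C_*+r)(m-z_e)\le M^{(e)}(m)+C_*m.$$

For (b), apply Claim 2 with $C_1=C_*+r+1$. Then (13) and (a) give $M^{(r)}(m)\le M^{(e)}(m)-(m-z_e)$. Hence $z_e=m$. ∎

## 5. Only one layer is partly filled

In this section $r\ge2$, $d=r-1$, and
$$\Psi_e(L,z)=dLz-\Phi_e(L,z)=(d-e)Lz+\gamma_e(L,z)\qquad(0\le e\le d).$$
Proposition 8 in uniformity $d$ says that
$$\Psi_e(L,z)-Cz(1+z/L^e)\le b_d(L,z)\le\Psi_e(L,z)+C(z+L^e).\tag{17}$$

The next lemma bounds the cost of deleting sets from the full layers. Its cubic term is the source of the exponent $1/3$.

**Lemma 10.** Let $L$ be large. For $1\le i\le k$, let $X_i$ be a set of $x_i$ vertices of $J(L+i,d)$. Put $x=\sum x_i$ and
$$\operatorname{cost}(X)=\sum_i\bigl(\partial X_i-(r+1)ix_i\bigr).$$
Suppose that
$$rk\le\tfrac56L,\qquad x_j\le2x_i\ \ (i<j),\qquad r\sum_{j>i}x_j\le(L+1)x_i\ \ \text{for all }i.\tag{18}$$
Then, for $0\le e\le d$,
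$$\operatorname{cost}(X)\ge\Psi_e(L,x)-Cx(1+x/L^e).\tag{19}$$
If $e\ge1$ and $x_1\le\delta\min(x,L^e)$, where $\delta$ is a small constant, then
$$\operatorname{cost}(X)\ge\Psi_e(L,x)+c(e-1)Lx\min(1,x/L^e)^2-O(x).\tag{20}$$

*Proof.* We first prove (20). Put $\tau_i=(e-1)!\,x_i/(L+i)^{e-1}$. By (9),
$$\gamma_{e-1}(L+i,x_i)\ge Lx_i(1-\tau_i)_+.$$
For $e=1$ both sides vanish. So (17), with $e-1$ in place of $e$, gives
$$T:=\operatorname{cost}(X)-(d-e)Lx\ge\sum_jx_j\bigl(L-(e+1)j+L(1-\tau_j)_+-C(1+\tau_j)\bigr).$$

Let $s_j=\sum_{i<j}\min(\tau_i,1)$, so that $j=1+s_j+\sum_{i<j}(1-\tau_i)_+$. Since $e+1\le r$, the last condition in (18) gives
$$(e+1)\sum_jx_j\sum_{i<j}(1-\tau_i)_+\le(L+1)\sum_ix_i(1-\tau_i)_+.$$
Therefore
$$T\ge\sum_jx_j\bigl(L-(e+1)s_j\bigr)-C\sum_j\tau_jx_j-O(x).\tag{21}$$
Put $V=L^e/e!$, $\xi=x/V$, $\rho=L/(eV)$ and $P_j=\sum_{i<j}x_i$. Then $\tau_i\le\rho x_i$ and $s_j\le\rho P_j$.

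*Case $\xi\le\frac12$.* Let $J$ be the last index with $\tau_J\ge4$, or $J=0$ if there is none. Put $x^+=x_1+\dots+x_J$. By (18), $\tau_i\ge2$ for $i\le J$. Hence $s_j\le\rho\bigl(P_j-\frac12\min(P_j,x^+)\bigr)$, and
$$\sum_jx_js_j\le\rho\int_0^x\bigl(v-\tfrac12\min(v,x^+)\bigr)\,dv\le\rho\Bigl(\frac{x^2}2-\frac{xx^+}4\Bigr).$$
Also
$$\sum_j\tau_jx_j\le4x+2\rho x_1x^+\le4x+2\delta\rho xx^+.$$
For small $\delta$, (21) now gives $T\ge LV\bigl(\xi-\frac{e+1}{2e}\xi^2\bigr)-O(x)$. Since $\gamma_e(L,x)=LVH_e(\xi)$, inequality (20) follows from (8).

*Case $\xi>\frac12$.* We also have $(e+1)s_j\le rk\le\frac56L$. So the first sum in (21) is at least
$$LV\int_0^\xi\max\bigl\{1-(1+1/e)v,\ \tfrac16\bigr\}\,dv.$$
By (8), the integral up to $\frac12$ strictly exceeds $H_e(\frac12)=\max H_e$. The whole integral is therefore at least $H_e(\xi)+c\xi$. Since $\sum_j\tau_jx_j=O(\delta Lx)$, inequality (20) follows for small $\delta$.

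Now we prove (19). For $e=0$, use (17) and the fact that $x_i>0$ implies $i\le x$.

For $e\ge1$, induct on $k$. By (20) we may assume $x_1>\delta\min(x,L^e)$. The sequence $X'=(X_2,\dots,X_k)$ satisfies (18) with $L+1$ in place of $L$, and
$$\operatorname{cost}(X)=\partial X_1+\operatorname{cost}(X')-(r+1)x.$$
Let $E(z)=z(1+z/L^e)$. Induction, (17) and subadditivity of $\Psi_e$ give
$$\operatorname{cost}(X)\ge\Psi_e(L,x)-CE(x-x_1)-O\bigl(E(x_1)+x\bigr),$$
where the implied constant does not depend on $C$. By (16), the induction closes for large $C$. ∎

**Proposition 11.** There is $C_0$ with the following property. Let $m\le(\frac12-C_0/n)N$. Write $m=|\mathcal S_{k^*}|+t^*$ as in (1), and put $L^*=n-k^*-1$ and $\varepsilon=C_0n^{-1/3}$.

(a) $b_r(n,m)\ge B_r(n,m)-O(n^d)$.

(b) If $r\ge3$ and $\varepsilon\le t^*/\binom{L^*}d\le1-\varepsilon$, then every shifted extremal family of size $m$ lies between $\mathcal S_{k^*}$ and $\mathcal S_{k^*+1}$.

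*Proof.* No other constant below depends on $C_0$.

**Step 1: star-like families.** Let $\mathcal F$ be any star-like shifted extremal family. In this step its size $m$ may exceed $N/2$, and $k^*,t^*,L^*$ are defined as above.

Let $\theta_1\ge\theta_2\ge\cdots$ be the layer densities. Choose $k$ such that $\theta_i\ge\frac12$ for $i\le k$, $\theta_i\le\frac12$ for $i\ge k+2$, and
$$\eta:=\min(\theta_{k+1},1-\theta_{k+1})=\max_i\min(\theta_i,1-\theta_i).$$
Put $L=n-k-1$ and $S=\binom Ld$.

Since $\mathcal F$ is star-like, $k=k^*+o(n)$. Hence $rk\le(r(2^{1/r}-1)+o(1))L\le\frac56L$. If layer $i$ is nonempty, then $\binom{[i]}r\subseteq\mathcal F$, so $i\le k+o(n)$.

Let $X_i$ be the complement of $\mathcal L_{k+1-i}$ in $J(L+i,d)$, and let $Y_i=\mathcal L_{k+1+i}$. Denote their sizes by $x_i,y_i$ and the totals by $x,y$. Define $\operatorname{cost}(Y)=\sum_i(\partial Y_i-(r+1)iy_i)$. Put $u=|\mathcal L_{k+1}|$ and $t=u-x+y=m-|\mathcal S_k|$. By (5),
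$$\partial\mathcal F=\partial\mathcal S_k+\bigl(n-r-(r+1)k\bigr)t+W,\qquad W:=\partial\mathcal L_{k+1}+\operatorname{cost}(X)+\operatorname{cost}(Y).$$
Concavity of $\Lambda$ and (6) give
$$\partial\mathcal F\ge\Lambda(m)+W,\qquad W\le b_d(L^*,t^*).\tag{22}$$

We claim that
$$\operatorname{cost}(X)\ge cnx,\qquad\operatorname{cost}(Y)\ge cny.\tag{23}$$
All $X_i$ and $Y_i$ have density at most $\frac12$. So (4) handles the nonempty $Y_i$, for which $i=o(n)$, and the $X_i$ with $i\le L/(4r+4)$. The other $X_i$ have density $o(1)$, because their densities are nonincreasing and $x=o(n^r)$. For these, (4) gives
$$\partial X_i-(r+1)ix_i\ge(L-ri-o(n))x_i\ge Lx_i/7.$$
This proves (23).

By (22) and (23), $x+y=O(n^d)$, and hence $k-k^*=O(1)$. Thus $t-t^*$ is within $O(n^{d-1})$ of a bounded integer multiple of $S$. By (12),
$$B_d(L^*,t^*)=\gamma_d(L,t)+O(n^d).\tag{24}$$

If $m>N/2$, then (22), (23) and (6) give $\Lambda(m)\le b_r(n,N-m)\le\Lambda(N-m)+O(n^r)$. The slope of $\Lambda$ on $[0,m]$ is at least $L-rk-o(n)\ge L/7$. So $m\le N/2+O(n^d)$ in all cases.

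**Step 2: proof of (a).** Now let $m\le(\frac12-C_0/n)N$, and let $\mathcal F$ be any shifted extremal family of size $m$. By Step 1, its complement is too large to be star-like. By Lemma 6, $\mathcal F$ itself is star-like, and we use the notation of Step 1.

Since $k-k^*=O(1)$ and $C_0$ is large, $|\mathcal S_k|\le N/2\le\binom{L+1}r$. It follows that
$$\binom{L+j}d\le2S\quad(j\le k),\qquad \sum_{j=1}^k\binom{L+j}d=|\mathcal S_k|\le\frac{L+1}rS.$$
The densities of the $X_i$ are nonincreasing, so (18) holds and Lemma 10 applies.

The $Y_i$ are the layers of a shifted $r$-uniform family $Y$ on $L$ points. By (5),
$$\operatorname{cost}(Y)=dLy-2A(Y)-O(y).\tag{25}$$
By Proposition 8, inequality (19) therefore holds for $Y$ too. Taking $e=d$, and using (12), subadditivity and (24), we get
$$W\ge\gamma_d(L,u)+\gamma_d(L,x)+\gamma_d(L,y)-O(n^d)\ge B_d(L^*,t^*)-O(n^d).\tag{26}$$
Since $B_r(n,m)=\Lambda(m)+B_d(L^*,t^*)$, this and (22) prove (a).

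**Step 3: under the hypotheses of (b), $\eta>\delta\varepsilon/6$.** Suppose not. The number $t$ is at distance at least $(\varepsilon-O(1/n))S$ from $S\mathbb Z$, while $u$ is at distance $\eta S$. Hence $\max(x,y)\ge\varepsilon S/3$.

We also have $x_1,y_1\le2\eta S$. So either (20) applies to $X$, or (15) applies to $Y$ in (25), with $e=d\ge2$. In both cases the lower bound (26) improves by $c\varepsilon^3n^{d+1}=cC_0^3n^d$. For large $C_0$ this contradicts (22).

**Step 4: $x=y=0$.** Let $b$ be the $S$-periodic extension of $b_d(L,\cdot)$. If $x>0$, choose $0\le e\le d$ with $n^{e-1/2}\le x\le n^{e+1/2}$. Then (17) and (19) give
$$\operatorname{cost}(X)\ge b(x)-O(\sqrt n\,x).$$
When $x>S$, we use here that $b(x)=\gamma_d(L,x)+O(n^d)$, by (12) and periodicity. The same bound holds for $Y$.

By (4), $2b(u)/(d(L-d)S)\ge\eta/d$. So Lemma 4 gives
$$b(t)\le b(u)+(1-\eta/d)\,b(y-x)\le b(u)+(1-\eta/d)\bigl(b(x)+b(y)\bigr).$$
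Combine the new cost bounds with (23), using weights $1-\eta/d$ and $\eta/d$. Since $\eta n/\sqrt n\to\infty$, we get
$$W\ge b(t)+c\eta n(x+y).$$

If $t\notin[0,S]$, then $x+y\ge\eta S$. In that case $W\ge\gamma_d(L,t)-O(n^d)+c\eta^2nS$, which contradicts (22) and (24) because $\eta^2n\to\infty$.

So $t\in[0,S]$. Since $t^*>0$, this forces $(k,t)=(k^*,t^*)$. Now (22) reads $W\le b(t)$, and hence $x=y=0$. ∎

## 6. Proof of Theorem 2

**(a)** If $m\le N_1$, then $M_r=K_r=\binom m2$. Otherwise choose $e\ge2$ with $N_{e-1}<m\le N_e$. By Proposition 9(a) and (2), it suffices to show that $M^{(e)}(m)-K_e(n-r+e,m)=O(m)$. This follows from Proposition 11(a) when $m\le N_e/3$, and from (12) otherwise.

For $m>N_1$, Proposition 8 with $e=1$ and (9) give $M_r(n,m)\ge cnm$. This yields the relative error $O(1/n)$. The last assertion is Proposition 11(a) together with complementation.

**(b)** Let $m$ be regular. By complementation assume $m<N/2$.

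First take a shifted extremal family. If $e<r$, Proposition 9(b) reduces it to a shifted extremal family with parameters $(n_e,m_e)$. All $n_j$ are of order $n$. So we may apply Proposition 11(b) in uniformities $e,e-1,\dots,3$, complementing and reversing the order whenever $p_j>\frac12$. By (5), the partly filled layer is extremal at each stage.

The family is therefore obtained by the construction from an extremal graph with parameters $(n_2,m_2)$. By (5), every extremal graph gives the same value. Ahlswede and Katona [4, Theorem 3] proved that $\mathcal K_2(n_2,m_2)$ is extremal whenever $|m_2-\frac12\binom{n_2}2|>n_2/2$. Hence $M_r(n,m)=K_r(n,m)$.

To handle families that are not shifted, we show that every $D_{ij}$ of the shifted family just described is connected or empty. For a graph, $D_{ij}$ is a clique. Complementation does not change $D_{ij}$. Suppose that a shifted family $\mathcal G$ consists of $\mathcal S_k$ and a $(k+1)$st layer $\mathcal L$, and let $i<j$.

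- If $j\le k$, then $D_{ij}(\mathcal G)$ is empty.
- If $i\le k<j$, it is the link of $j$ in the complement of $\mathcal G$. This is shifted for the reversed order.
- If $i=k+1$, it is $\{E\in\mathcal L:j\notin E\}$, which is shifted.
- If $i>k+1$, it is a copy of $D_{ij}(\mathcal L)$.

The claim follows by induction on the uniformity.

Now shift an arbitrary extremal family until it is shifted. At no step is there an edge between $U\setminus V$ and $V\setminus U$. If the resulting family has $D_{ij}$ connected or empty, one of these two sets is empty. The step then acts as the identity or as a transposition. Working backwards, the original family is isomorphic to the final one.

Finally we count irregular $m\le N_e$. At most $O(N_e/n)$ of them have $\Delta(p_e)<C/n$. Fix $2\le j<e$. There are $O(n^{e-j})$ choices for $n_{e-1},\dots,n_j$ and for the complementations. Given these, $m_j$ determines $m$, and only $O(n^{j-1/3})$ values of $m_j$ have $\Delta(p_j)<Cn^{-1/3}$. The total is $O(n^{e-1/3})$.

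**(c)** Let $d=r-1\ge2$, $n/(8r)\le k\le n/(4r)$ and $L=n-k-1$. Then $|\mathcal S_{k+1}|<N/3$. Let $T=\delta n^{2/3}$, and take an integer $\ell\in[T,2T]$.

From $\mathcal S_{k+1}$ delete all sets that contain $n$ and lie in its last $\ell$ layers. This deletes $x=\sum_{i=0}^{\ell-1}x_i$ sets, where
$$x_i=\binom{L+i-1}{d-1}=\frac{L^{d-1}}{(d-1)!}\bigl(1+O(\ell/n)\bigr).$$
Put $m=|\mathcal S_{k+1}|-x$. The family is shifted, and its layer $k+1-i$ has boundary $(L+i-d)x_i$. By (5) and Taylor expansion of $H_d$,
$$\begin{aligned}b_r(n,m)-\Lambda(m)&\le\sum_{i=0}^{\ell-1}(L-d-ri)x_i=Lx-\frac{r(d-1)!\,x^2}{2L^{d-1}}+O(x+\ell^3n^{d-2})\\&=\gamma_d(L,x)+O(\delta^3n^d).\end{aligned}\tag{27}$$

Define $v=v(\ell)$ by $x=\binom Ld-\binom{L-v}d$. The density of the partly filled layer of $\mathcal K_d(L,x)$ is the fractional part $\{v\}$, up to $o(1)$. If $\{v\}\in[\frac14,\frac34]$, then (10) and (4) give
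$$B_r(n,m)-\Lambda(m)=B_d(L,x)\ge\gamma_d(L,x)+cn^d,\tag{28}$$
with $c$ independent of $\delta$.

We have $v=(1+o(1))\ell$. The mean value theorem gives
$$v(\ell+1)-v(\ell)=\Bigl(\frac{L+\ell+O(1)}{L-v+O(1)}\Bigr)^{d-1}=1+\bigl(2(d-1)+o(1)\bigr)\frac\ell L.$$
So on $[T,2T]$ the sequence $v(\ell)-\ell$ increases in steps that are $o(1)$ and within a factor $3$ of each other. Its total increase tends to infinity. Hence $\{v(\ell)\}\in[\frac13,\frac23]$ for at least $T/20$ values of $\ell$.

For these $\ell$ and small $\delta$, (27) and (28) give $B_r(n,m)-b_r(n,m)\ge cn^d/2$. The functions $b_r$, $\Lambda$ and $\gamma_d$ are $O(n)$-Lipschitz, and (28) needs only $\{v\}\in[\frac14,\frac34]$. So a gap of order $n^d$ persists when $m$ changes by at most a small multiple of $n^{d-1}$. Varying $k$ and $\ell$ gives $\Omega(n\cdot n^{2/3}\cdot n^{d-1})=\Omega(n^{r-1/3})$ distinct sizes. ∎

## 7. Proof of Theorem 1

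Now $r$ may vary with $n$. Put $s=n-r\ge r$. If $m\le N_1$, then $M_r=K_r$. Otherwise define $d\in[2,r]$ by $N_{d-1}<m\le N_d$. Since $\binom{s+d}{d-1}\le2N_{d-1}$, equations (2) and (7) give
$$2K_r(n,m)=dsm-B_d(s+d,m)\ge(d-4)sm.\tag{29}$$

Let $\mathcal F$ be shifted and extremal. By passing to subsequences, it suffices to treat three cases:

1. $d\to\infty$ and $d=o(n)$;
2. $d$ is constant;
3. $d/n$ is bounded away from zero.

### A partition for Cases 1 and 2

Put $R=s/d\to\infty$ and $\ell=\lceil s/\ln^2R\rceil$. Then $\ln m\le(1+o(1))d\ln R$. Let $g=\log_2m=O(d\ln R)$.

For $F\in\mathcal F$, match $F\setminus[r]$ with $[r]\setminus F$. Performing any subset of these exchanges gives a member of $\mathcal F$. So both sets have size at most $g$.

Much as in [9], we count separately the elements beyond a threshold. Let
$$a(F)=|F\cap(r+\ell,n]|,\qquad a'(F)=|\{i\in[n]\setminus F:i\le r-\ell\}|.$$
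The $a$ far elements may be moved to any $a$ vacant places of $(r,r+\ell]$. The $a'$ far vacancies may be filled by any $a'$ elements of $F\cap(r-\ell,r]$. All the resulting sets lie in $\mathcal F$, so $m\ge((\ell-g)/g)^{a+a'}$. Since $\ell/g\ge R^{1-o(1)}$,
$$a+a'\le(1+o(1))\ln m/\ln R.\tag{30}$$

Partition $\mathcal F$ according to $a$, $a'$ and $F\cap(r-\ell,r+\ell]$. Since $r\le s$, each class is isomorphic to an induced subgraph of $J(s,a)\,\square\,J(s,a')$.

Count each edge between classes from its upper end $F$, where it replaces some $i$ by $j<i$. There are at most $g^2$ choices with $j\le r<i$. There are at most $g\ell$ with $r<j\le r+\ell$, and at most $g\ell$ with $r-\ell<i\le r$. All other exchanges preserve the class. So the number of edges between classes is at most $(g^2+2g\ell)m=o(dsm)$.

### Case 1

By (30), degrees inside a class are at most $(a+a')s\le(1+o(1))ds$. Thus $2A(\mathcal F)\le(1+o(1))dsm$, which matches (29).

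### Case 2

Choose $e$ with $s^{e-1/2}\le m<s^{e+1/2}$. Then $1\le e\le d$, and (30) gives $a+a'\le e$. We claim that a class $\mathcal C$ of size $z$ satisfies
$$2A(\mathcal C)\le\Phi_e(s,z)+O(z).$$

If $a+a'<e$, this follows from $\gamma_e(s,z)\le sz$. If $\{a,a'\}=\{0,e\}$, it follows from Theorem 3 and (10).

Otherwise put $D=\binom ea\ge2$, $V=s^e/e!$ and $\xi=z/V\le D$. The product graph has $DV(1+O(1/s))$ vertices and Laplacian gap $s$. By (4),
$$2A(\mathcal C)\le esz-sV\xi(1-\xi/D)+O(z).$$
It remains to check that $\xi(1-\xi/D)\ge H_e(\xi)$ on $[0,D]$. On $[0,\frac12]$ this follows from (8). On $[\frac12,D/2]$ the left side increases, while $H_e\le H_e(\frac12)$. Both sides are symmetric about $D/2$. This proves the claim.

Summing over the classes gives $2M_r(n,m)\le\Phi_e(s,m)+o(sm)$. On the other hand, (2), Theorem 2(a) and Proposition 8, applied in the fixed uniformity $d$, give
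$$2K_r(n,m)\ge\Phi_e(s,m)-O(\sqrt s\,m).$$
Since $m>s$, inequality (9) gives $\Phi_e(s,m)\ge sm/4$. Hence $M_r/K_r\to1$.

### Case 3

Let $h(u)=-u\ln u-(1-u)\ln(1-u)$. This function satisfies the hypotheses of Lemma 5. The first monotonicity follows from concavity. The derivative of $h(u)/\sqrt{u(1-u)}$ has the sign of $(1-u)\ln(1-u)-u\ln u$. That expression is convex on $[\frac12,1]$ and vanishes at both ends, so it is nonpositive there.

For $F\in\mathcal F$, take the least concave majorant of the path $i\mapsto|F\cap[i]|$. Let $v_1\ge\dots\ge v_n$ be its slopes, so $\sum v_i=r$. Call a maximal interval of constant slope a *block*. On a block, the slope equals the density of $F$.

Different blocks have different slopes, so at most $(T+1)^2$ blocks have length at most $T$. Hence there are $O(n^{2/3})$ blocks, and only $\exp(o(n))$ sequences $v$ are possible.

Every $r$-set whose path lies weakly above the majorant belongs to $\mathcal F$, by shiftedness. By the cycle lemma, every $0$–$1$ word has a rotation whose partial sums stay weakly above their chord. So a block of length $\ell$ and slope $u$ can be filled in at least
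$$\frac1\ell\binom\ell{u\ell}\ge\frac{\exp(\ell h(u))}{\ell(\ell+1)}$$
ways. Multiplying over the blocks gives
$$\sum_ih(v_i)\le\ln m+o(n)\le(s+d)\,h\Bigl(\frac s{s+d}\Bigr)+o(n).\tag{31}$$

Let $Z=v_i$ for a uniformly random $i$. Since $v$ is nonincreasing,
$$n^2Q(Z)=2\sum_iiv_i-r(r+1).$$
Apply Lemma 5 with $q=s/n$ and $a=s/(s+d)$. Then $Q_0=sd/n^2$, and $nqh(a)/a=(s+d)h(a)$ has order $n$. So (31) forces
$$2\sum_iiv_i-r(r+1)\le(1+o(1))sd.\tag{32}$$

Fix $\varepsilon>0$ and a sequence $v$ that occurs. Form a random set containing each $i$ independently with probability $v_i$. Each $F$ with slope sequence $v$ has probability $\exp(-\sum h(v_i))$, which is at least $\exp(-o(n))/m$ by (31).

By Hoeffding's inequality, the element sum of the random set exceeds $\sum iv_i+\varepsilon n^2$ with probability at most $\exp(-2\varepsilon^2n)$. Summing over $v$, at most $m\exp(o(n)-2\varepsilon^2n)=o(m)$ members of $\mathcal F$ have such an excess over their own slope sequence. By (32), all other members satisfy
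$$2w(F)\le(1+o(1))sd+2\varepsilon n^2.$$

Every member has $w(F)\le n^2=O(sd)$, and $\varepsilon$ is arbitrary. So (3) gives $2A(\mathcal F)\le(1+o(1))dsm$. This matches (29) and completes the proof. ∎

## References

1. B. Ábrego, S. Fernández-Merchant, M. Neubauer, W. Watkins, *Sum of squares of degrees in a graph*, J. Inequal. Pure Appl. Math. 10 (2009); arXiv:0808.2234.
2. R. Ahlswede, N. Cai, *A counterexample to Kleitman's conjecture concerning an edge-isoperimetric problem*, Combin. Probab. Comput. 8 (1999).
3. R. Ahlswede, N. Cai, *Appendix: On edge-isoperimetric theorems for uniform hypergraphs*, Lecture Notes in Comput. Sci. 4123, Springer, 2006.
4. R. Ahlswede, G. O. H. Katona, *Graphs with maximal number of adjacent pairs of edges*, Acta Math. Acad. Sci. Hungar. 32 (1978), 97–120.
5. S. Das, W. Gan, B. Sudakov, *The minimum number of disjoint pairs in set systems and related problems*, Combinatorica 36 (2016); arXiv:1305.6715.
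6. L. H. Harper, *On a problem of Kleitman and West*, Discrete Math. 93 (1991).
7. L. H. Harper, *Global Methods for Combinatorial Isoperimetric Problems*, Cambridge University Press, 2004.
8. N. Kirshner, A. Samorodnitsky, *A moment ratio bound for polynomials and some extremal properties of Krawchouk polynomials and Hamming spheres*, IEEE Trans. Inform. Theory 67 (2021).
9. C. Rashtchian, W. Raynaud, *Edge isoperimetric inequalities for powers of the hypercube*, Electron. J. Combin. 29(1) (2022), P1.47; arXiv:1909.10435.
10. J. Zeng, *Uniform asymptotics for the Kleitman–West problem*, arXiv:2611.05162 (2026).
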